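\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\def\G{{\mathcal G}}
\def\event{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorem 1}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Local Recovery in Labeled Block Models\\
with Many Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the labeled stochastic block model, one observes a sparse random graph with
hidden clusters, together with the cluster labels of a small random set of
nodes. Kanade, Mossel and Schramm proved that, however small the revealed
fraction, a local algorithm recovers a constant fraction of the labels once the
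number of clusters is large enough. The constant does not depend on the
revealed fraction, and the result extends below the Kesten--Stigum bound. Their
proof couples the graph to a broadcast process on a Galton--Watson tree,
truncates the tree, and applies a limit theorem for branching processes.

We give a short proof, for the same algorithm, that uses only the inequalities
of Markov and Chebyshev. The idea is to explore the graph from the revealed
nodes toward the node being classified. Every layer of this exploration has
linear size, so its growth is essentially deterministic, and neither the
coupling nor the theory of branching processes is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The stochastic block model~\cite{HLL83} is a standard test case for methods
that look for clusters in networks. Each of $n$ nodes receives one of $k$
labels at random. Two nodes are joined with probability $a/n$ if their labels
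agree, and with probability $b/n$ if they do not. The \emph{cluster recovery}
problem asks for a labeling that does better than a random guess.

Decelle, Krzakala, Moore and Zdeborov\'a~\cite{DKMZ11} predicted that, for fixed
$k$, efficient recovery is possible above the Kesten--Stigum bound
\[
(a-b)^2 = k\,(a+(k-1)b)
\]
and impossible below it. For two clusters this is a theorem of Mossel, Neeman
and Sly~\cite{MNS15,MNS18} and Massouli\'e~\cite{Mas14}. Abbe and
Sandon~\cite{AS18} proved the positive half for every $k$.

\subsection{The labeled stochastic block model}

Suppose that each node also discloses its label with a small probability $p$.
The main theorem of Kanade, Mossel and Schramm~\cite[Theorem~1]{KMS16} says
that, when there are many clusters, this is enough to cross the Kesten--Stigum
bound. Their algorithm is \emph{local}: it gives a node $v$ a label that is
revealed in two different branches of the neighborhood of $v$. The phenomenon
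goes back to Mossel's work on reconstruction on trees with large
alphabets~\cite{Mos01}, and a similar two-branch argument appears in Mossel and
Steel~\cite{MS04}.

The heart of the theorem is that the success probability does not decay with
$p$. The proof in~\cite{KMS16} obtains this in three stages. It first replaces
the neighborhood of $v$ by a broadcast process on a Galton--Watson tree, using a
coupling from~\cite{MNS15}. It then shows that the nodes inheriting the root's
label multiply exponentially with constant probability, using martingale
convergence and the nondegeneracy of the limit~\cite{AN72}. Finally, it
truncates the offspring distribution, while keeping the process supercritical,
so that wrong labels can be excluded by a union bound.

Lee~\cite{Lee26} recently proved a more precise result on trees: as the alphabet
grows, a broad class of noise on the boundary labels leaves the optimal accuracy
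unchanged. That work treats the survival of the root's label by iterating
generating functions, and compares the process with one that has a continuum of
labels. To apply it to the block model one would again need the coupling. This
raises the following question.

\begin{question}
Can local recovery with many clusters be proved directly on the graph, by
elementary means?
\end{question}

\subsection{Our results}

We give such a proof. It relies on no result from the papers above.

\begin{informal}[Informal version; \cite{KMS16}]
Suppose that $a-b=(1+\delta)k$ with $\delta>0$. For any $p>0$, if $k$ is large
enough, a local algorithm finds the label of a given node with probability at
least $\frac1k+\epsilon$, where $\epsilon>0$ depends only on $\delta$.
\end{informal}

The simplification comes from reversing the direction of the exploration. A
search that starts at $v$ begins with one node. It may die out or stay small for
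a long time, and branching process theory is needed to control this. A search
that starts at the revealed nodes of the cluster of $v$ begins with $\Omega(n)$
nodes, and Chebyshev's inequality controls each of its steps. We run it until
the current layer fills a fraction of the cluster that depends only on $\delta$,
and only then look at the edges of $v$. The value of $p$ determines the number of
steps and has no effect on the size of the last layer.

The algorithm is that of~\cite{KMS16}, as is the observation that a wrong label
requires two independent coincidences of probability $O(1/k)$ each. Our layers
are trimmed generations of a Reed--Frost epidemic~\cite{BM80}, and it is
classical that an epidemic with many initial cases evolves almost
deterministically (see, for example,~\cite{And98}). Our contribution is to use
this fact in place of the tree. The same proof covers the noisy labels about
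which~\cite{KMS16} asked; see Appendix~\ref{sec:noise}.

\section{Model}
\label{sec:model}

\noindent{\bf Labeled Block Model}: The nodes are $[n]=\{1,\dots,n\}$, and their
labels $\sigma_u$ are independent and uniform in $[k]$. Given the labels, each
pair $\{u,w\}$ is independently an edge of $G$, with probability $a/n$ if
$\sigma_u=\sigma_w$ and $b/n$ otherwise, where $a>b$. Independently of
everything else, each node belongs to the set $R$ of \emph{revealed} nodes with
probability $p$. We write $(G,\sigma,R)\sim\G(n,k,a,b,p)$. An algorithm sees
$G$, $R$ and the labels on $R$. A node $u$ \emph{shows} the label $l$ if $u\in R$
and $\sigma_u=l$.

\noindent{\bf Notation}: Let $G_r(v)$ be the subgraph induced by the nodes
within distance $r$ of $v$. Paths have no repeated nodes, and the length of a
path is its number of edges. We put
\[
d=\frac{a+(k-1)b}{k}.
\]
Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

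\section{Recovery with many clusters}
\label{sec:main}

We first recall the algorithm. It has two parameters, a radius $r$ and a degree
cutoff $D$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\begin{algorithm}[\cite{KMS16}]\label{alg:kms}
Revealed nodes keep their labels. For every other node $v$:
\begin{enumerate}
\item View $G_r(v)$ as a tree rooted at $v$.
\item Remove each node of degree greater than $D$, along with its descendants.
\item Let $L$ be the set of labels shown by two remaining nodes of depth $r$
that lie in the subtrees of different children of $v$.
\item Give $v$ a random label from $L$.
\end{enumerate}
If $G_r(v)$ is not a tree, or $L$ is empty, the label of $v$ is arbitrary.
\end{algorithm}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
Let $\delta>0$, $b>0$ and $0<p\le1$. There are $\epsilon=\epsilon(\delta)>0$,
$r=r(\delta,p)$ and $k^*=k^*(b,\delta,p)$ with the following property. Let
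$k\ge k^*$, $a=b+(1+\delta)k$ and $(G,\sigma,R)\sim\G(n,k,a,b,p)$. For all large
$n$, Algorithm~\ref{alg:kms} with radius $r$ and any cutoff $D\ge k^*$ labels
each given node correctly with probability at least $\frac1k+\epsilon$.

In particular, if $b>\delta(1+\delta)$, then recovery is possible although
$(a-b)^2<k(a+(k-1)b)$.
\end{theorem}

The proof consists of two lemmas about a fixed node $v$. The first grows layers
from the revealed nodes, each $\theta=1+\delta/2$ times as large as the one
before, until a layer fills a fraction $\gamma$ of the cluster of $v$. Two edges
from $v$ into this layer lead to two witnesses for its label. The second lemma
counts paths to show that the algorithm is unlikely to lose these witnesses, or
to find witnesses for another label.

As $s\to0$, the ratio $(1-e^{-(1+\delta)s})/s$ tends to $1+\delta>\theta$. We may
therefore fix $\gamma=\gamma(\delta)>0$ so small that
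\begin{equation}\label{eq:growth}
\Big(1-\frac{2\gamma}{\delta}\Big)\big(1-e^{-(1+\delta)s}\big)>\theta s
\qquad\text{for all } 0<s\le\gamma .
\end{equation}
Put $\epsilon=\frac12(1-e^{-\gamma/2})^2$. The relative sizes of the layers will
be $s_j=\gamma\theta^{1-j}$ for $j\ge1$; note that
$\sum_{j\ge2}s_j=2\gamma/\delta$. Let $r\ge1$ be the least integer with $s_r<p$.

\begin{lemma}\label{lem:good}
Let $\event_{\rm good}$ be the event that there are two paths of length $r$ from
$v$, with different first edges, that end at nodes showing $\sigma_v$. Then
$\Pr[\event_{\rm good}]\ge2\epsilon-o(1)$.
\end{lemma}

\begin{proof}
Let $C=\{u\ne v:\sigma_u=\sigma_v\}$ and $m=|C|$. Since $a/k>1+\delta$ and
$p>s_r$, the weak law of large numbers shows that, with probability $1-o(1)$,
\[
\frac{am}{n}\ge1+\delta
\qquad\text{and}\qquad
|C\cap R|\ge s_r m .
\]
Condition on any $(\sigma,R)$ with these properties. Then $m=\Omega(n)$, and the
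pairs inside $C\cup\{v\}$ are edges independently, each with probability
$a/n\ge(1+\delta)/m$.

We construct disjoint sets $S_r,S_{r-1},\dots,S_1\subseteq C$ with
$|S_j|=\lceil s_jm\rceil$, such that $S_r\subseteq R$ and every node of $S_{j-1}$
has a neighbor in $S_j$. Let $S_r$ consist of the first $\lceil s_rm\rceil$ nodes
of $C\cap R$. Suppose that $S_r,\dots,S_j$ have been chosen, where $j\ge2$. The
set $U$ of unused nodes of $C$ satisfies $|U|\ge(1-2\gamma/\delta)m-r$.

Expose the pairs between $S_j$ and $U$. None has been exposed before, since each
pair exposed earlier meets $S_r\cup\dots\cup S_{j+1}$. So, given the past, the
number of nodes of $U$ with a neighbor in $S_j$ is binomial, with variance at
most $m$ and mean at least
\[
|U|\big(1-e^{-(1+\delta)s_j}\big)\;\ge\;\theta s_jm+\Omega(m)
\;=\;s_{j-1}m+\Omega(m),
\]
by~\eqref{eq:growth}. By Chebyshev's inequality, with probability $1-O(1/m)$
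there are at least $\lceil s_{j-1}m\rceil$ such nodes. Let $S_{j-1}$ consist of
the first $\lceil s_{j-1}m\rceil$ of them. As $r$ is fixed, the whole
construction succeeds with probability $1-o(1)$.

No pair containing $v$ has been exposed yet. Split $S_1$ into two parts of size
at least $\lfloor\gamma m/2\rfloor$. For large $n$, the probability that $v$ has
a neighbor in each part is at least $(1-e^{-\gamma/2})^2=2\epsilon$. Continuing
from these two neighbors through $S_2,\dots,S_r$ gives the required paths.
\end{proof}

The two paths may meet again, but only if $G_r(v)$ contains a cycle. The next
lemma bounds the probability of this and of the two other possible failures. Let
$M=d+d^2+\dots+d^{2r}$. Since $d=b+1+\delta$, the number $M$ does not depend on
$k$.

\begin{lemma}\label{lem:bad}
Let $\event_{\rm bad}$ be the event that at least one of the following holds:
\begin{enumerate}
\item[(i)] $G_r(v)$ is not a tree;
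\item[(ii)] some node of $G_r(v)$ has degree greater than $D$ in $G$;
\item[(iii)] two paths of length $r$ from $v$, sharing only $v$, end at nodes
showing the same label $l\ne\sigma_v$.
\end{enumerate}
Then $\Pr[\event_{\rm bad}]\le O(1/n)+M/D+M/(k-1)$.
\end{lemma}

\begin{proof}
Condition on $\sigma_v$. A fixed sequence of distinct nodes $v=u_0,u_1,\dots,u_j$
is a path with probability $(d/n)^j$. Indeed, given the labels and edges on
$u_0,\dots,u_{i-1}$, the node $u_i$ has a uniform label, and so is joined to
$u_{i-1}$ with probability $d/n$.

(i) Take an edge of $G_r(v)$ outside a breadth-first search tree rooted at $v$,
together with the tree paths from its ends to $v$. This subgraph contains $v$,
and has $t$ nodes and $t$ edges for some $t\le2r+1$. For each $t$ there are
$O(n^{t-1})$ candidates, each present with probability at most $(a/n)^t$. So (i)
has probability $O(1/n)$.

(ii) In this case more than $D$ nodes other than $v$ lie within distance
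$r+1\le2r$ of $v$. The expected number of paths from $v$ with length between $1$
and $2r$ is at most $M$. By Markov's inequality, (ii) has probability at most
$M/D$.

(iii) The $k-1$ labels $l\ne\sigma_v$ play symmetric roles. Hence a fixed
sequence $v,u_1,\dots,u_r$ is a path ending at a node that shows $l$ with
probability at most $(d/n)^r/(k-1)$. For two sequences sharing only $v$, these
events are independent given $\sigma_v$. Summing over $l$ and over both
sequences, we find that (iii) has probability at most
\[
(k-1)\,n^{2r}\Big(\frac{(d/n)^r}{k-1}\Big)^2=\frac{d^{2r}}{k-1}\le\frac{M}{k-1}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\event_{\rm good}$ occurs and $\event_{\rm bad}$ does not. Then
$G_r(v)$ is a tree and Step~2 removes nothing. The two paths of
Lemma~\ref{lem:good} descend to depth $r$ through different children of $v$, so
$\sigma_v\in L$. No other label is in $L$, because (iii) fails. Thus $v$ is
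labeled correctly.

Take $k^*=1+\lceil4M/\epsilon\rceil$. For $k,D\ge k^*$, the two lemmas give a
success probability of at least
\[
2\epsilon-\frac MD-\frac M{k-1}-o(1)\;\ge\;\frac{3\epsilon}{2}-o(1).
\]
Since $1/k\le\epsilon/4$, this exceeds $\frac1k+\epsilon$ for large $n$. The last
assertion follows from $(a-b)^2=(1+\delta)^2k^2$ and
$k(a+(k-1)b)=(b+1+\delta)k^2$.
\end{proof}

\begin{remark}
The formal statement in~\cite{KMS16} assumes $b>1$, lets $\epsilon$ depend on $b$
and $\delta$, and leaves $r$ and $D$ to be chosen. It is therefore contained in
Theorem~\ref{thm:main}. The proof there chooses a cutoff that does not depend on
$p$, whereas our lower bound on $D$ does. On the other hand, we may take
$D=\infty$, so Step~2 of the algorithm can be omitted. For fixed $b$ and $\delta$
we have $r=O(\log(1/p))$ as $p\to0$, so $k^*$ is at most polynomial in $1/p$.
\end{remark}

\appendix

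\section{When the Labels Are Noisy}
\label{sec:noise}

Kanade, Mossel and Schramm asked whether their theorem survives the following
change to the model. The nodes in $R$ show their true labels, every other node
shows an independent uniform label, and the set $R$ is hidden. On trees, noise of
this kind is covered by the much more general result of Lee~\cite{Lee26}. Our
argument handles it directly on the graph.

\begin{proposition}
In the noisy model, run Steps 1--4 of Algorithm~\ref{alg:kms} at every node. Then
Theorem~\ref{thm:main} holds with the same $\epsilon$, $r$ and $k^*$.
\end{proposition}

\begin{proof}
The paths of Lemma~\ref{lem:good} end in $R$, so their endpoints still show
$\sigma_v$. Parts (i) and (ii) of Lemma~\ref{lem:bad} concern only the graph. Part
(iii) uses three facts: a node shows at most one label; what it shows depends
only on its own label and its own independent randomness; and the model is
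invariant under permutations of the labels. All three hold in the noisy model, so
the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
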